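\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,cite,amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\irn{\int_{\rn}}
\def\eps{\varepsilon}
\def\o{\Omega}
\def\cH{\mathcal{H}}
\def\ssm{\smallsetminus}

\title{On the range of uniqueness of positive solutions to an elliptic equation\\ with an indefinite nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\o\subset\rn$, $N\geq1$, be a bounded measurable set of positive measure, and let $Q_\o$ equal $1$ in $\o$ and $-1$ elsewhere. We prove that the equation
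\[
-\Delta u=Q_\o u^{p-1}\quad\text{in }\rn
\]
has exactly one positive solution, which is nondegenerate, whenever $2<p\leq p_0(\o)$. This answers a question of Clapp, Morales-Encinos, Saldaña and Soares. The exponent $p_0(\o)$ is given by an explicit formula in the dimension, the diameter of $\o$ and the first two eigenvalues of $-\Delta\phi=\Lambda Q_\o\phi$. To leading order, $p_0(\o)-2$ equals $2(\Lambda_1^{-1/2}-\Lambda_2^{-1/2})/\operatorname{diam}\o$. The constant $2$ is optimal: for two distant balls of suitable radii, this is asymptotically the exact point at which uniqueness is lost. When $\o$ is a ball, we prove uniqueness and nondegeneracy for every subcritical $p>2$.

\medskip
\noindent\textbf{MSC 2020:} 35A02, 35J61 (primary); 35B09, 35B45, 35J20 (secondary).
\end{abstract}

\section{Introduction}

Throughout the paper, $N\geq1$ and $\o\subset\rn$ is a bounded measurable set with $|\o|>0$. We write $Q_\o:=\chi_\o-\chi_{\rn\ssm\o}$ and consider the problem
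\begin{equation}\label{main}
-\Delta u=Q_\o u^{p-1},\qquad u>0\qquad\text{in }\rn,
\end{equation}
where $2<p<2^*$, with $2^*:=\frac{2N}{N-2}$ if $N\geq3$ and $2^*:=\infty$ if $N\leq2$. A \emph{positive solution} is a positive function that belongs to $W^{2,s}_{loc}(\rn)$ for all $s<\infty$ and satisfies the equation a.e. No condition at infinity is imposed. Set
\[
\langle u,v\rangle:=\irn\nabla u\cdot\nabla v,\qquad\|u\|:=\langle u,u\rangle^{1/2},\qquad X^p:=\{u\in L^p(\rn):\nabla u\in L^2(\rn)\},
\]
and let $|\cdot|_s$ denote the norm of $L^s(\rn)$. By elliptic regularity and the strong maximum principle, every nontrivial nonnegative weak solution in $X^p$ is a positive solution. The converse follows from Lemma~\ref{lem:decay}.

Problem \eqref{main} describes the limit profile of ground states in a model of optical waveguides with a shrinking self-focusing core \cite{as,fw,chs}. For $p$ near $2^*$ it may have several positive solutions \cite{cps}. The sublinear problem is treated in \cite{css}.

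The closest earlier work is that of Clapp, Morales-Encinos, Saldaña and Soares. For $N\geq3$ and $\o$ smooth and open, they show in \cite[Theorem 1.1]{cmss} that, for $p>2$ close enough to $2$, the positive \emph{least energy} solution is unique and all positive solutions are nondegenerate. They ask in \cite[Question 1.5]{cmss} whether uniqueness holds among all positive solutions. To our knowledge this has remained open. Their proof is a blow-up argument by contradiction, like those used for Dirichlet and Robin problems in \cite{lin,dgp,dis,cgl}, so it gives no estimate of how close to $2$ the exponent has to be.

We answer this question and give an explicit range of exponents. Let $\Lambda_k=\Lambda_k(\o)$, $k=1,2$, be the first two positive eigenvalues of
\begin{equation}\label{eig}
-\Delta\phi=\Lambda Q_\o\phi,\qquad\phi\in H^1(\rn).
\end{equation}
They satisfy $0<\Lambda_1<\Lambda_2$; see Section~\ref{sec:eigen}. It is convenient to work with the lengths
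\[
\ell_k=\ell_k(\o):=\Lambda_k^{-1/2},\qquad D:=\operatorname{diam}\o,\qquad D_*:=D+2N\ell_1\ln\Big(1+\frac{2D}{N\ell_1}\Big)+(6N+10)\ell_1 .
\]
Let $\cH:=\{h\in H^1_{loc}(\rn):\nabla h\in L^2(\rn),\ (1+|x|)^{-1}h\in L^2(\rn)\}$. By Hardy's inequality, $\cH=D^{1,2}(\rn)$ if $N\geq3$. For a positive solution $u$ define
\[
L_u:=-\Delta-(p-1)Q_\o u^{p-2},\qquad q_u(h):=\|h\|^2-(p-1)\irn Q_\o u^{p-2}h^2 .
\]
We call $u$ \emph{nondegenerate} if $L_uh=0$ has no nontrivial solution in $\cH$. Its \emph{Morse index} is the largest dimension of a subspace of $\cH$ on which $q_u$ is negative definite.

\begin{theorem}\label{thm:main}
Let $N\geq1$ and let $\o\subset\rn$ be a bounded measurable set of positive measure. If
\begin{equation}\label{p0}
2<p\leq p_0(\o):=2+\frac{2(\ell_1-\ell_2)}{D_*},
\end{equation}
then \eqref{main} has exactly one positive solution. It is nondegenerate and has Morse index one.
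\end{theorem}

The number $p_0(\o)$ is invariant under dilations of $\o$, and it is smaller than $2^*$. For $N\geq3$, condition \eqref{p0} holds whenever $0<p-2\leq(\ell_1-\ell_2)/(31D)$, a condition that does not involve the dimension; see Remark~\ref{rmk:free}.

When $D/\ell_1$ is large, $p_0(\o)-2$ is close to $2(\ell_1-\ell_2)/D$. Our second result shows that this cannot be improved. Let $p_*(\o)$ be the supremum of all $q\in(2,2^*)$ such that \eqref{main} has exactly one positive solution for every $p\in(2,q)$. Thus $p_*(\o)\geq p_0(\o)$. We denote by $B_r$ the open ball of radius $r$ centered at the origin.

\begin{theorem}\label{thm:sharp}
Let $N\geq1$, let $\ell_2(B_1)/\ell_1(B_1)\leq\varrho<1$, and set $\o_d:=(B_\varrho-de_1)\cup B_1$. Then
\[
\lim_{d\to\infty}d\,\big(p_*(\o_d)-2\big)=\lim_{d\to\infty}d\,\big(p_0(\o_d)-2\big)=2(1-\varrho)\,\ell_1(B_1).
\]
In particular, in every dimension, Theorem~\ref{thm:main} becomes false if the factor $2$ in the numerator of \eqref{p0} is replaced by a larger constant.
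\end{theorem}

For particular sets the range of uniqueness can be much larger. For a ball, radial symmetry of the least energy solutions was shown in \cite[Theorem 1.4]{chs}. We obtain a full classification.

\begin{theorem}\label{thm:ball}
Let $N\geq1$ and let $\o$ be a ball. For every $p\in(2,2^*)$, problem \eqref{main} has exactly one positive solution. It is radial about the center of $\o$ and nondegenerate.
\end{theorem}

Uniqueness for one-dimensional Neumann and periodic problems with a two-step weight has been proved by time maps in \cite{bfz,cag}. Our proof of Theorem~\ref{thm:ball} uses scaling and comparison.

The proof of Theorem~\ref{thm:main} has two ingredients. The first is a criterion valid in the whole subcritical range.

\begin{theorem}\label{thm:crit}
Let $p\in(2,2^*)$.
\begin{itemize}
\item[$(i)$] The difference of two distinct positive solutions of \eqref{main} changes sign.
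\item[$(ii)$] At most one positive solution satisfies $(p-1)^3|u|_\infty^{p-2}<\Lambda_2$. Such a solution is nondegenerate and has Morse index one.
\end{itemize}
\end{theorem}

Part $(i)$ is the step identified in \cite[Remark 3.8]{cmss} as the obstruction to uniqueness. Part $(ii)$ is modeled on the classical second-eigenvalue argument for the Dirichlet problem \cite{lin}. To deal with the sign of $Q_\o$, we replace the difference $u-v$ of two solutions by $u^{p-1}v^{2-p}-u$, which is a subsolution for $L_u$ whatever that sign is. This reflects a convexity of the equation in the variable $u^{2-p}$. That change of variable and the related Picone identities are well known for indefinite problems \cite{bpt,bcn}, and have been used to prove uniqueness of the \emph{stable} positive solution in bounded domains \cite{gl,fl}. The solutions of \eqref{main} are all unstable.

The second ingredient is an explicit upper bound for all positive solutions, Proposition~\ref{prop:apriori}. It rests on the fact that, away from a maximum point of $u$, the function $u^{-(p-2)/2}$ grows with slope at most about $\frac{p-2}2$. This slope accounts for the constant in \eqref{p0}. We obtain it from a barrier and the Gaussian case of Wang's Harnack inequality \cite{wang}. For Theorem~\ref{thm:sharp} we use the penalization method of del Pino and Felmer \cite{df}.

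Our results leave the following question open.

\begin{question}
Is $p_*(\o)=2^*$ for every bounded convex open set $\o$?
\end{question}

Section~\ref{sec:eigen} contains what we need about \eqref{eig}. Theorems~\ref{thm:crit} and~\ref{thm:main} are proved in Section~\ref{sec:almost}, Theorem~\ref{thm:sharp} in Section~\ref{sec:mult}, and Theorem~\ref{thm:ball} in Section~\ref{sec:ball}.

\section{The eigenvalue problem}\label{sec:eigen}

Lemma~\ref{lem:spec} below is known for open sets and $N\geq3$; see \cite{sw,cmss,chs}. We include the short proof in our setting.

\begin{lemma}\label{lem:gn}
Let $r\in[2,2^*)$ and let $K\subset\rn$ have finite measure. There is $C=C(N,r,|K|)$ such that
\[
\irn Q_K|v|^r\leq C\|v\|^r-\frac12|v|_r^r\qquad\text{for all }v\in X^r.
\]
\end{lemma}

\begin{proof}
Fix $s\in(r,2^*)$. The Gagliardo--Nirenberg inequality gives $|v|_s\leq C\|v\|^\theta|v|_r^{1-\theta}$ for some $\theta\in(0,1)$. By the inequalities of Hölder and Young, $\int_K|v|^r\leq C|v|_s^r\leq\frac14|v|_r^r+C\|v\|^r$. Now use $Q_K=2\chi_K-1$.
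\end{proof}

Let $\mathcal S:=\{v\in H^1(\rn):\irn Q_\o v^2=1\}$ and define
\[
\Lambda_1:=\inf_{v\in\mathcal S}\|v\|^2,\qquad\Lambda_2:=\inf\{\|v\|^2:v\in\mathcal S,\ \langle v,\phi_1\rangle=0\},
\]
where $\phi_1\in\mathcal S$ is the positive minimizer for $\Lambda_1$ provided by the next lemma.

\begin{lemma}\label{lem:spec}
\begin{itemize}
\item[$(i)$] $\Lambda_1$ is a simple eigenvalue of \eqref{eig} with a positive eigenfunction $\phi_1\in\mathcal S$, and $0<\Lambda_1<\Lambda_2<\infty$.
\item[$(ii)$] $\Lambda_2$ is the least $\lambda>0$ for which there is a two-dimensional space $E\subset H^1(\rn)$ with $\|v\|^2\leq\lambda\irn Q_\o v^2$ for all $v\in E$.
\item[$(iii)$] Problem \eqref{main} has a positive solution for every $p\in(2,2^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\in[2,2^*)$ we minimize $\|v\|^2$ over the $v\in X^r$ with $\irn Q_\o|v|^r=1$. If $r=2$, we may add the constraint $\langle v,\phi_1\rangle=0$. Approximate functions supported in $\o$ by elements of $C_c^\infty(\rn)$ in $L^r(\rn)$. This gives a function with $\irn Q_\o|v|^r>0$ and, for $r=2$, a two-dimensional space on which $\irn Q_\o v^2$ is positive definite. So the constraint sets are nonempty.

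Minimizing sequences are bounded in $X^r$ by Lemma~\ref{lem:gn}. The functional $\irn Q_\o|v|^r=2\int_\o|v|^r-|v|_r^r$ is weakly upper semicontinuous, so a weak limit $v$ satisfies $\irn Q_\o|v|^r\geq1$. In particular $\|v\|>0$, and by homogeneity $v$ is a minimizer. For $r=p>2$, a multiple of $|v|$ solves \eqref{main}. This proves $(iii)$.

If $v$ is a minimizer for $\Lambda_1$, so is $|v|$, and the strong maximum principle shows that $v$ has no zeros. Every eigenfunction for $\Lambda_1$ is a multiple of a minimizer, so the eigenspace is one-dimensional. Since $\Lambda_2$ is attained at some $\phi_2$ orthogonal to $\phi_1$, we get $\Lambda_2>\Lambda_1$.

Finally, any $E$ as in $(ii)$ contains some $v\neq0$ orthogonal to $\phi_1$, so $\Lambda_2\leq\lambda$. Since $\Lambda_1\irn Q_\o\phi_1\phi_2=\langle\phi_1,\phi_2\rangle=0$, the space $E=\operatorname{span}\{\phi_1,\phi_2\}$ is admissible for $\lambda=\Lambda_2$.
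\end{proof}

The definitions show that $\ell_k(t\o)=t\ell_k(\o)$ for $t>0$, and that $\ell_1(\o)$ is nondecreasing with respect to inclusion. The next estimate says that the energy of $\phi_1$ lies, on average, within distance $\ell_1$ of $\o$.

\begin{lemma}\label{lem:moment}
The probability measure $d\mu:=\Lambda_1^{-1}|\nabla\phi_1|^2\,dx$ satisfies $\irn\operatorname{dist}(x,\o)^2\,d\mu\leq\ell_1^2$.
\end{lemma}

\begin{proof}
Let $\delta:=\min\{\operatorname{dist}(\cdot,\o),k\}$ with $k>0$. Test \eqref{eig} with $\delta^2\phi_1$. As $\delta=0$ in $\o$ and $|\nabla\delta|\leq1$,
\[
\irn\delta^2|\nabla\phi_1|^2+\Lambda_1\irn\delta^2\phi_1^2=-2\irn\delta\phi_1\nabla\delta\cdot\nabla\phi_1\leq\Lambda_1\irn\delta^2\phi_1^2+\Lambda_1^{-1}\|\phi_1\|^2 .
\]
Hence $\irn\delta^2|\nabla\phi_1|^2\leq1$. Let $k\to\infty$.
\end{proof}

\section{The almost linear problem}\label{sec:almost}

From now on we write
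\[
\eps:=p-2,\qquad a:=\frac2\eps,\qquad\ell(u):=|u|_\infty^{-\eps/2}.
\]
Note that $a(p-1)=a+2$, and that $p<2^*$ is equivalent to $2a+2>N$. In this section $Q:=Q_\o$.

By \emph{comparison} in an open set $O$ we mean the following form of the maximum principle. Let $w\in C(\overline O)$ be subharmonic in $O\cap\{w>0\}$, with $w\leq0$ on $\partial O$ and $\limsup_{|x|\to\infty}w\leq0$. Then $w\leq0$ in $O$. It applies in particular to $w=w_1-w_2$, if $w_1,w_2>0$ satisfy $\Delta w_1\geq w_1^{p-1}$ and $\Delta w_2\leq w_2^{p-1}$.

We fix cutoffs $\eta_R(x)=\eta_1(x/R)$, where $\eta_1\in C_c^\infty(B_2)$, $0\leq\eta_1\leq1$ and $\eta_1=1$ in $B_1$. For $h\in\cH$ we have $\eta_Rh\to h$ in the natural norm of $\cH$. Hence $C_c^\infty(\rn)$ is dense in $\cH$.

\subsection{Decay of positive solutions}

The first lemma is the classical estimate of Keller and Osserman \cite{ke,os}.

\begin{lemma}\label{lem:decay}
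Let $u$ and $v$ be positive solutions of \eqref{main}. Then
\begin{equation}\label{decay}
u(x)\leq C(1+|x|)^{-a},\qquad|\nabla u(x)|\leq C(1+|x|)^{-a-1}\qquad\text{in }\rn .
\end{equation}
Consequently, $u\in\cH\cap X^p$, the form $q_u$ is continuous on $\cH$, and $q_u(u)=-\eps\|u\|^2<0$. Moreover, $u$ attains its maximum in $\overline\o$, and $u/v$ is bounded.
\end{lemma}

\begin{proof}
Let $|y|$ be so large that the ball with center $y$ and radius $r:=|y|/2$ does not meet $\overline\o$. Let $M^\eps:=2aN+4a(a+1)$. The function $W(x):=Mr^a(r^2-|x-y|^2)^{-a}$ satisfies $\Delta W\leq W^{p-1}$ in this ball and blows up on its boundary. By comparison, $u(y)\leq Mr^{-a}$. Interior gradient estimates then give the bound for $\nabla u$.

Since $ap=2a+2>N$, we get $u\in\cH\cap X^p$. Since $u^\eps\leq C(1+|x|)^{-2}$, the form $q_u$ is continuous. Testing \eqref{main} with $\eta_Ru$ gives $\|u\|^2=\irn Qu^p$, which yields the value of $q_u(u)$.

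The function $u$ has no local maximum outside $\overline\o$, because $\Delta u>0$ there. Finally, choose $C\geq1$ with $u\leq Cv$ in $\overline\o$. Outside $\overline\o$ we have $\Delta(Cv)\leq(Cv)^{p-1}$, so $u\leq Cv$ in $\rn$ by comparison.
\end{proof}

\subsection{A spectral criterion for uniqueness and nondegeneracy}

We use Picone's identity, valid for $\omega>0$:
\begin{equation}\label{picone}
|\nabla\zeta|^2-\nabla\omega\cdot\nabla\Big(\frac{\zeta^2}\omega\Big)=\Big|\nabla\zeta-\zeta\frac{\nabla\omega}\omega\Big|^2 .
\end{equation}

As $Q$ changes sign, the weights $Qu^\eps$ and $Q|u|_\infty^\eps$ are not ordered. The next lemma replaces this pointwise comparison.

\begin{lemma}\label{lem:transfer}
Let $u$ be a positive solution and let $h\in\cH$ satisfy $q_u(h)\leq0$. Then $\psi:=u^{\eps/2}h$ belongs to $H^1(\rn)$ and
\[
\|\psi\|^2\leq(p-1)^3|u|_\infty^\eps\irn Q\psi^2 .
\]
\end{lemma}

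\begin{proof}
By \eqref{decay}, $\psi\in L^2(\rn)$. The hypothesis reads $\|h\|^2\leq(p-1)\irn Q\psi^2$, so $\irn Q\psi^2\geq0$. For $\zeta\in C_c^\infty(\rn)$, testing \eqref{main} with $\zeta^2/u$ and using \eqref{picone} gives
\[
\irn\Big|\nabla\zeta-\zeta\frac{\nabla u}u\Big|^2=\|\zeta\|^2-\irn Qu^\eps\zeta^2 .
\]
Let $\zeta\to h$ in $\cH$. Fatou's lemma gives $|\nabla h-hu^{-1}\nabla u|_2\leq\|h\|$, and therefore $|hu^{-1}\nabla u|_2\leq2\|h\|$. Since $\nabla\psi=u^{\eps/2}(\nabla h+\frac\eps2hu^{-1}\nabla u)$, we obtain
\[
\|\psi\|^2\leq(1+\eps)^2|u|_\infty^\eps\|h\|^2\leq(p-1)^3|u|_\infty^\eps\irn Q\psi^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:identity}
Let $u$ and $v$ be positive solutions, and set $G:=u^{1+\eps}v^{-\eps}$ and $h:=G-u$. Then $h\in\cH$,
\begin{equation}\label{identity}
L_uh=-\eps(1+\eps)\,G\,\Big|\nabla\ln\frac uv\Big|^2\leq0,
\end{equation}
and $h^+:=\max\{h,0\}$ satisfies $q_u(h^+)\leq0$.
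\end{lemma}

\begin{proof}
We have $G=(u/v)^\eps u$ and $\nabla G=(1+\eps)(u/v)^\eps\nabla u-\eps(u/v)^{1+\eps}\nabla v$. So $h\in\cH$ by Lemma~\ref{lem:decay}. Differentiating again,
\[
\frac{\Delta G}G=(1+\eps)\frac{\Delta u}u-\eps\frac{\Delta v}v+\eps(1+\eps)\Big|\frac{\nabla u}u-\frac{\nabla v}v\Big|^2 .
\]
Insert $\Delta u/u=-Qu^\eps$ and $\Delta v/v=-Qv^\eps$, and note that $v^\eps G=u^{1+\eps}$. This gives
\[
L_uG=-\eps Qu^{1+\eps}-\eps(1+\eps)G\,|\nabla\ln(u/v)|^2 .
\]
Subtracting $L_uu=-\eps Qu^{1+\eps}$ yields \eqref{identity}. The last claim follows by testing \eqref{identity} with $\eta_Rh^+$ and letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
$(i):$ Suppose that $u\leq v$ and $u\not\equiv v$. The function $v-u$ solves a linear equation with bounded potential, so $u<v$ by the strong maximum principle. With $h$ as in Lemma~\ref{lem:identity}, the function $\omega:=-h$ is then positive and $L_u\omega\geq0$. Testing with $\zeta^2/\omega$ and using \eqref{picone} gives $q_u(\zeta)\geq0$ for all $\zeta\in C_c^\infty(\rn)$. By density, $q_u(u)\geq0$. This contradicts Lemma~\ref{lem:decay}.

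$(ii):$ Suppose that two distinct positive solutions $u,v$ satisfy
\[
\lambda:=(p-1)^3\max\{|u|_\infty^\eps,|v|_\infty^\eps\}<\Lambda_2 .
\]
Define
\[
\psi_1:=u^{\eps/2}\big(u^{1+\eps}v^{-\eps}-u\big)^+,\qquad\psi_2:=v^{\eps/2}\big(v^{1+\eps}u^{-\eps}-v\big)^+ .
\]
Then $\{\psi_1>0\}=\{u>v\}$ and $\{\psi_2>0\}=\{v>u\}$. These sets are disjoint, and they are nonempty by $(i)$. By Lemmas~\ref{lem:identity} and~\ref{lem:transfer}, $\psi_i\in H^1(\rn)$ and $\|\psi_i\|^2\leq\lambda\irn Q\psi_i^2$. Since $\psi_1\psi_2=0$ and $\nabla\psi_1\cdot\nabla\psi_2=0$ a.e., the same inequality holds on the span of $\psi_1$ and $\psi_2$. Lemma~\ref{lem:spec}$(ii)$ gives $\Lambda_2\leq\lambda$, a contradiction.

Now let $(p-1)^3|u|_\infty^\eps<\Lambda_2$. The map $h\mapsto u^{\eps/2}h$ is linear and injective. Hence, by Lemmas~\ref{lem:transfer} and~\ref{lem:spec}$(ii)$, there is no two-dimensional subspace of $\cH$ on which $q_u\leq0$. As $q_u(u)<0$, the Morse index is one. Suppose $h\in\cH\ssm\{0\}$ solved $L_uh=0$. Then $q_u(su+th)=s^2q_u(u)\leq0$ for all $s,t\in\mathbb R$, and $h$ is not a multiple of $u$. So $u$ and $h$ would span such a subspace. Therefore $u$ is nondegenerate.
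\end{proof}

\subsection{An explicit a priori bound}

The following pointwise estimate uses only a differential inequality. We will also apply it in Section~\ref{sec:mult}.

\begin{lemma}\label{lem:lower}
Let $0<\eps\leq\frac1{3N}$. Let $u>0$ belong to $W^{2,s}_{loc}(\rn)$ for all $s<\infty$ and satisfy $|\Delta u|\leq u^{p-1}$. Assume that $u$ attains its maximum at $x_0$. Then, with $\ell:=\ell(u)$ and $r:=|x-x_0|$,
\begin{equation}\label{lower}
u(x)^{-\eps/2}\leq\ell+\frac\eps2\Big[(1+3N\eps)\,r+2N\ell\ln\Big(1+\frac{2r}{N\ell}\Big)\Big]\leq\ell+3\eps r .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from $3N\eps\leq1$ and $\ln(1+s)\leq s$. For the first, we replace $u$ by $\ell^au(x_0+\ell\,\cdot)$, and so assume that $x_0=0$ and $u\leq u(0)=1$. Note that $a\geq6N$. Set
\[
b:=1+\frac{6N}a=1+3N\eps\leq2,\qquad\theta(r):=br+2N\ln\Big(1+\frac{2r}N\Big),\qquad f:=1+\frac\theta a,\qquad w(x):=f(|x|)^{-a}.
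\]
We have to show that $u\geq w$.

\emph{Step 1. $u(x)\geq e^{-\sqrt6|x|}$ in $\rn$.}
Let $\Gamma_t(z):=(4\pi t)^{-N/2}e^{-|z|^2/4t}$ and $P_tu:=\Gamma_t*u$. Since $|\Delta u|\leq u$, we have $|\partial_tP_tu|=|P_t\Delta u|\leq P_tu$. Hence $e^{-t}u\leq P_tu\leq e^tu$. By the Cauchy--Schwarz inequality (as in \cite{wang}) and $u^2\leq u$,
\[
e^{-2t}\leq\big(P_tu(0)\big)^2\leq P_t(u^2)(x)\irn\frac{\Gamma_t(z)^2}{\Gamma_t(z-x)}\,dz=P_t(u^2)(x)\,e^{|x|^2/2t}\leq u(x)\,e^{t+|x|^2/2t}.
\]
Choose $t=|x|/\sqrt6$.

\emph{Step 2. $u\geq w$ for $r=|x|\leq N/2$.}
Since $\ln(1+s)\geq s\ln2$ on $[0,1]$, we have $\theta(r)\geq(1+4\ln2)r\geq\frac72r$. Put $\tau:=r/a\leq\frac1{12}$. Then
\[
f(r)\,e^{-\sqrt6\tau}\geq\Big(1+\frac72\tau\Big)\Big(1-\frac52\tau\Big)=1+\tau-\frac{35}4\tau^2\geq1 .
\]
Hence $w(x)\leq e^{-\sqrt6r}\leq u(x)$.

\emph{Step 3. $u\geq w$ for $r\geq N/2$.}
Here $\theta'=b+\frac{4N}{N+2r}\geq b+\frac Nr$, $\theta''<0$ and $\theta\leq6r$. Therefore
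\[
\frac{(N-1)f}r\leq\frac Nr+\frac{6N}a\leq\theta'-1 .
\]
It follows that
\[
\Delta w=f^{-a-2}\Big[\Big(1+\frac1a\Big)(\theta')^2-f\theta''-\frac{(N-1)f}r\,\theta'\Big]\geq f^{-a-2}\theta'\geq f^{-a-2}=w^{p-1}.
\]
Also $\Delta u\leq u^{p-1}$, $w\to0$ at infinity, and $w\leq u$ on $\partial B_{N/2}$ by Step 2. The claim follows by comparison.
\end{proof}

In the opposite direction, $u^{-\eps}$ cannot be too small on average. Let $\zeta\in H^1(\rn)$ have compact support, and let $u>0$ solve $-\Delta u=Qu^{p-1}$ in a neighborhood of that support. Testing with $\zeta^2u^{1-p}$ and using Young's inequality,
\begin{equation}\label{average}
\irn Q\zeta^2=\irn\Big(2\zeta u^{1-p}\nabla u\cdot\nabla\zeta-(p-1)\zeta^2u^{-p}|\nabla u|^2\Big)\leq\frac1{p-1}\irn u^{-\eps}|\nabla\zeta|^2 .
\end{equation}

\begin{proposition}\label{prop:apriori}
If $0<\eps\leq2\ell_1/D_*$, then every positive solution of \eqref{main} satisfies
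\[
|u|_\infty^{-\eps/2}\geq\ell_1-\frac\eps2\,(D_*-4\ell_1).
\]
\end{proposition}

\begin{proof}
The hypothesis implies $\eps<\frac1{3N}$ and $\eps D<2\ell_1$. We may assume that $\ell:=\ell(u)\leq\ell_1$, since otherwise there is nothing to prove. Define
\[
\Theta(r):=(1+3N\eps)\,r+2N\ell_1\ln\Big(1+\frac{2r}{N\ell_1}\Big),\qquad r\geq0 .
\]
Then $0<\Theta'\leq6$, and $\Theta(D)\leq D_*-10\ell_1$ because $3N\eps D\leq6N\ell_1$.

By Lemma~\ref{lem:decay}, $u$ has a maximum point $x_0\in\overline\o$, and $|x-x_0|\leq D+\operatorname{dist}(x,\o)$. The bracket in \eqref{lower} is nondecreasing in $\ell$, so Lemma~\ref{lem:lower} gives
\begin{equation}\label{pointwise}
u(x)^{-\eps/2}\leq\ell+\frac\eps2\big[D_*-10\ell_1+6\operatorname{dist}(x,\o)\big].
\end{equation}
In particular, $u^{-\eps}\leq C(1+|x|)^2$. By Lemma~\ref{lem:moment}, $u^{-\eps}|\nabla\phi_1|^2$ is integrable. Moreover,
\[
\irn u^{-\eps}\phi_1^2|\nabla\eta_R|^2\leq C\int_{|x|\geq R}\phi_1^2\to0\qquad\text{as }R\to\infty .
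\]
So we may take $\zeta=\eta_R\phi_1$ in \eqref{average} and let $R\to\infty$. This yields $\ell_1^2\leq\irn u^{-\eps}\,d\mu$. Finally, \eqref{pointwise}, Minkowski's inequality and Lemma~\ref{lem:moment} give
\[
\ell_1\leq\Big(\irn u^{-\eps}\,d\mu\Big)^{1/2}\leq\ell+\frac\eps2\big[D_*-10\ell_1+6\ell_1\big].\qedhere
\]
\end{proof}

\subsection{Uniqueness and nondegeneracy of positive solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps\leq2(\ell_1-\ell_2)/D_*$. Then $a>6N$, so $p<2^*$ and $\eps<1$. A positive solution exists by Lemma~\ref{lem:spec}$(iii)$. By Proposition~\ref{prop:apriori}, every positive solution $u$ satisfies
\[
|u|_\infty^{-\eps/2}\geq\ell_1-(\ell_1-\ell_2)+2\eps\ell_1>(1+2\eps)\,\ell_2\geq(1+\eps)^{3/2}\ell_2 .
\]
This says that $(p-1)^3|u|_\infty^{p-2}<\Lambda_2$. The result follows from Theorem~\ref{thm:crit}$(ii)$.
\end{proof}

\begin{remark}\label{rmk:free}
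Let $N\geq3$. Hardy's inequality centered at a point of $\o$ gives $\int_\o v^2\leq\frac{4D^2}{(N-2)^2}\|v\|^2$, so $\ell_1\leq\frac{2D}{N-2}$. Hence $N\ell_1\leq6D$ and $\ell_1\leq2D$. Therefore $D_*\leq D+4D+36D+20D=61D$, and $p_0(\o)-2>(\ell_1-\ell_2)/(31D)$.
\end{remark}

\section{Multiplicity of positive solutions beyond the threshold}\label{sec:mult}

In this section $U$ and $V$ are open balls centered at the origin, and $r_U$ is the radius of $U$. We set $U_d:=U-de_1$ and $\o_d:=U_d\cup V$.

\begin{proposition}\label{prop:peak}
Let $t>0$ satisfy $t>2\big(\ell_1(V)-\ell_1(U)\big)$. For all sufficiently large $d$, problem \eqref{main} with $\o=\o_d$ and $p=2+t/d$ has a positive solution all of whose maximum points lie in $\overline{U_d}$.
\end{proposition}

\begin{proof}
We truncate the nonlinearity near $V$, solve the truncated problem, and show that the solution stays below the truncation level there.

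\emph{Step 1. Choice of constants independent of $d$.}
Fix $\lambda\in(0,\Lambda_1(V))$ such that
\begin{equation}\label{lambda}
\lambda^{-1/2}<\ell_1(U)+\frac t2 .
\end{equation}
The first eigenfunction $\phi$ of $V$ is radial, by simplicity. Normalize it by $\phi=1$ on $\partial V$. It is superharmonic in $V$ and subharmonic outside $\overline V$, and it tends to $0$ at infinity by local elliptic estimates. So $\phi\geq1$ in $V$ and $0<\phi\leq1$ outside $V$.

Choose $R$ so large that $\overline V\subset B_R$, $\phi\leq\frac12$ outside $B_R$, and
\begin{equation}\label{neumann}
\lambda\int_{B_R}Q_Vv^2\leq\int_{B_R}|\nabla v|^2\qquad\text{for all }v\in H^1(B_R).
\end{equation}
To see that this is possible, suppose that \eqref{neumann} fails for radii $R_j\to\infty$ and functions $v_j$ with $\int_Vv_j^2=1$. Then $\int_{B_{R_j}}|\nabla v_j|^2+\lambda\int_{B_{R_j}\ssm V}v_j^2<\lambda$. A weak limit $v$ in $H^1_{loc}(\rn)$ belongs to $H^1(\rn)$ and satisfies $\int_Vv^2=1$ and $\|v\|^2\leq\lambda\irn Q_Vv^2$. This contradicts $\lambda<\Lambda_1(V)$.

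Let $\gamma:=\lambda/\Lambda_1(V)\in(0,1)$ and
\[
\Psi(x):=\gamma\phi(x)+1-\gamma+\frac{\lambda(1-\gamma)}{4N}\big((|x|-R)^+\big)^2>0 .
\]
Since $Q_V(\phi-1)=|\phi-1|$, we have
\begin{equation}\label{Psi}
-\Delta\Psi-\lambda Q_V\Psi\geq\lambda(1-\gamma)\Big(|\phi-1|-\frac12\chi_{\rn\ssm B_R}\Big)\geq0\qquad\text{in }\rn .
\end{equation}
Fix $T>R$ such that $\Psi\geq4\max_{\overline B_R}\Psi$ on $\partial B_T$. From now on we assume that $d>T+r_U$ and $\eps=t/d\leq\frac1{3N}$.

\emph{Step 2. The truncated problem.}
Set $\kappa:=\lambda/(p-1)$, $s_0:=\kappa^{1/\eps}$ and $g(s):=\min\{s^{p-1},\kappa s\}$ for $s\geq0$. Thus $g(s)=s^{p-1}$ on $[0,s_0]$, and $g'\leq\lambda$ a.e. Define
\[
f(x,s):=\begin{cases}
Q_V(x)g(s)&\text{if }s\geq0,\ x\in B_R,\\
Q_{\o_d}(x)s^{p-1}&\text{if }s\geq0,\ x\notin B_R,\\
|s|^{p-1}&\text{if }s<0 .
\end{cases}
\]
Let $F(x,s):=\int_0^sf(x,\sigma)\,d\sigma$ and $J(v):=\frac12\|v\|^2-\irn F(x,v)$. This is a $C^1$ functional on the reflexive space $X^p$, normed by $\|v\|+|v|_p$.

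With $K:=U_d\cup B_R$ we have $F(x,s)\leq\frac1pQ_K(x)|s|^p$. So Lemma~\ref{lem:gn} gives
\begin{equation}\label{J1}
J(v)\geq\frac12\|v\|^2+\frac1{2p}|v|_p^p-C\|v\|^p .
\end{equation}
Hence $J$ has a positive lower bound on a small sphere around $0$. Also, $J(sv)\to-\infty$ as $s\to\infty$ if $0\leq v\in C_c^\infty(U_d)$ and $v\neq0$. A direct computation and \eqref{neumann} yield
\begin{equation}\label{J2}
pJ(v)-J'(v)v=\frac\eps2\Big[\|v\|^2-\kappa\int_{B_R}Q_V\big((v^+)^2-s_0^2\big)^+\Big]\geq\frac\eps2\Big[\Big(1-\frac\kappa\lambda\Big)\|v\|^2-\kappa s_0^2|B_R|\Big].
\end{equation}

Let $(v_k)$ be a Palais--Smale sequence. By \eqref{J1}, $|v_k|_p\leq C(1+\|v_k\|)$, and then \eqref{J2} shows that $(v_k)$ is bounded. Pass to a subsequence with $v_k\rightharpoonup v$ in $X^p$ and $v_k\to v$ in $L^p(K)$. Since $f(x,s)=-|s|^{p-2}s$ for $x\notin K$,
\[
o(1)=\big(J'(v_k)-J'(v)\big)(v_k-v)=\|v_k-v\|^2+\irn\big(|v_k|^{p-2}v_k-|v|^{p-2}v\big)(v_k-v)+o(1).
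\]
Thus $v_k\to v$ in $X^p$.

The mountain pass theorem \cite{ar} now gives a critical point $u=u_d\neq0$. Testing with $\min\{u,0\}$ shows that $u\geq0$. As $|\Delta u|\leq u^{p-1}$ and $p<2^*$, we have $u\in W^{2,s}_{loc}(\rn)$ for all $s<\infty$, and $u>0$. The proof of \eqref{decay} uses the equation only outside a bounded set, so $u\to0$ at infinity.

\emph{Step 3. Location of the maximum.}
Let $S:=\max_{\overline B_R}u$ and $S':=\max_{\partial B_T}u$. Define
\[
\Phi(s):=\exp\Big(\int_{s_0}^s\frac{\lambda\,d\sigma}{g(\sigma)}\Big),\qquad s>0 .
\]
Then $\Phi'=\lambda\Phi/g>0$ is locally Lipschitz, and $\Phi''=\lambda\Phi(\lambda-g')/g^2\geq0$ a.e. Also, $\Phi(s)=(s/s_0)^{p-1}$ for $s\geq s_0$.

In $B_T$ we have $-\Delta u\leq Q_Vg(u)$. Hence $w:=\Phi(u)$ satisfies $-\Delta w\leq\Phi'(u)Q_Vg(u)=\lambda Q_Vw$ there. Together with \eqref{Psi}, this gives $-\operatorname{div}(\Psi^2\nabla(w/\Psi))\leq0$ in $B_T$. So $w/\Psi$ attains its maximum over $\overline B_T$ on the boundary. By the choice of $T$,
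\begin{equation}\label{SS}
\Phi(S')\geq4\Phi(S).
\end{equation}
In particular $S'>S$, so $u$ has no maximum point in $\overline B_R$. As $\Delta u>0$ outside $\overline K$, all maximum points of $u$ lie in $\overline{U_d}$.

\emph{Step 4. $\liminf_{d\to\infty}\ell(u_d)\geq\ell_1(U)$.}
Let $\zeta\in C_c^\infty(B_\rho)$. For $d$ large, $u_d(\,\cdot-de_1)$ solves $-\Delta u=Q_Uu^{p-1}$ in $B_\rho$ and attains its maximum in $\overline U$. By \eqref{average} and Lemma~\ref{lem:lower},
\[
\irn Q_U\zeta^2\leq\big(\ell(u_d)+3\eps(\rho+r_U)\big)^2\|\zeta\|^2 .
\]
Let $d\to\infty$, and then take the supremum of $\irn Q_U\zeta^2/\|\zeta\|^2$ over $\rho$ and $\zeta$.

\emph{Step 5. $S\leq s_0$ for $d$ large.}
Suppose that $S>s_0$ along a sequence $d\to\infty$. Then \eqref{SS} gives $(S'/S)^{p-1}\geq4$, so $S'\geq2S$. The function
\[
W(x):=\Big(\ell(u)+\frac\eps{\sqrt{2p}}\,(x_1+d-r_U)\Big)^{-a}
\]
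solves $\Delta W=W^{p-1}$ in $\{x_1>r_U-d\}$, because $a(a+1)=2p/\eps^2$. It equals $|u|_\infty$ on $\{x_1=r_U-d\}$.

In $O:=\{x_1>r_U-d\}\ssm\overline B_R$ we have $\Delta u=u^{p-1}$ and $\Delta(S+W)\leq(S+W)^{p-1}$. Moreover, $u\leq S+W$ on $\partial O$. By comparison, $u\leq S+W$ in $O$. Evaluating on $\partial B_T$ gives
\[
s_0<S\leq S'-S\leq W(-Te_1).
\]
Raising this to the power $-1/a$,
\[
\kappa^{-1/2}>\ell(u_d)+\frac t{\sqrt{2p}}\cdot\frac{d-r_U-T}d .
\]
As $d\to\infty$ we have $\kappa\to\lambda$ and $p\to2$. So Step 4 gives $\lambda^{-1/2}\geq\ell_1(U)+\frac t2$, which contradicts \eqref{lambda}.

Thus, for $d$ large, $g(u)=u^{p-1}$ in $B_R$, and $u$ solves \eqref{main}. Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $U=B_\varrho$ and $V=B_1$. Then $\ell_2(V)\leq\ell_1(U)=\varrho\,\ell_1(V)<\ell_1(V)$. Set $t_*:=2(\ell_1(V)-\ell_1(U))=2(1-\varrho)\ell_1(B_1)$.

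Let $t>t_*$ and $p=2+t/d$. For $d$ large, Proposition~\ref{prop:peak} gives a positive solution whose maximum points lie in $\overline{U_d}$. The proposition also applies, after a rigid motion, with the two balls exchanged. It then gives a positive solution whose maximum points lie in $\overline V$. These two solutions are distinct. Hence
\begin{equation}\label{upper}
\limsup_{d\to\infty}d\,(p_*(\o_d)-2)\leq t_* .
\end{equation}

Next we claim that $\limsup_{d\to\infty}\ell_2(\o_d)\leq\ell_1(U)$. Let $\phi$ be the first eigenfunction of $V$. By Lemma~\ref{lem:spec}$(ii)$ there is $v_d\in H^1(\rn)$ with
\[
\|v_d\|=1,\qquad\langle v_d,\phi\rangle=0,\qquad\ell_2(\o_d)^2\leq\irn Q_{\o_d}v_d^2 .
\]
Since $|\o_d|$ is constant for $d$ large, Lemma~\ref{lem:gn} shows that $(v_d)$ is bounded in $H^1(\rn)$. Given a sequence $d\to\infty$, pass to a subsequence such that $v_d(\,\cdot-de_1)\rightharpoonup\alpha$ and $v_d\rightharpoonup\beta$ in $H^1(\rn)$. Then $\langle\beta,\phi\rangle=0$. For fixed $\rho>1$ and $d>2\rho$, the balls $B_\rho-de_1$ and $B_\rho$ are disjoint, and $Q_{\o_d}=-1$ outside them. Letting first $d\to\infty$ and then $\rho\to\infty$, we obtain $\|\alpha\|^2+\|\beta\|^2\leq1$ and
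\[
\limsup_{d\to\infty}\irn Q_{\o_d}v_d^2\leq\irn Q_U\alpha^2+\irn Q_V\beta^2\leq\ell_1(U)^2\|\alpha\|^2+\ell_2(V)^2\|\beta\|^2\leq\ell_1(U)^2 .
\]
This proves the claim.

By monotonicity and Lemma~\ref{lem:gn}, $\ell_1(V)\leq\ell_1(\o_d)\leq C$. In particular, $D_*/d\to1$ for the sets $\o_d$. Therefore $\liminf_{d\to\infty}d\,(p_0(\o_d)-2)\geq t_*$. Since $p_0\leq p_*$ by Theorem~\ref{thm:main}, the result follows from \eqref{upper}.
\end{proof}

\section{Uniqueness and nondegeneracy in a ball}\label{sec:ball}

After a translation and a dilation we may assume that $\o=B_1$. Let $Q:=Q_{B_1}$ and $p\in(2,2^*)$. We begin with the method of moving planes \cite{gnn}, combined with the maximum principle in sets of small measure as in \cite{bn}.

\begin{lemma}\label{lem:radial}
Every positive solution $u$ is radial, and $u'(r)<0$ for $r>0$.
\end{lemma}

\begin{proof}
For $\tau\geq0$ let $\Sigma_\tau:=\{x_1>\tau\}$, let $x^\tau$ be the reflection of $x$ in $\partial\Sigma_\tau$, and set $w_\tau(x):=u(x)-u(x^\tau)$. In $\Sigma_\tau$ we have $Q(x^\tau)\geq Q(x)$, and hence
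\begin{equation}\label{planes}
-\Delta w_\tau=Qc_\tau w_\tau-\big(Q(x^\tau)-Q(x)\big)u(x^\tau)^{p-1}\leq Qc_\tau w_\tau,\qquad\text{where }0\leq c_\tau\leq(p-1)|u|_\infty^\eps .
\end{equation}
Let $y:=w_\tau^+\chi_{\Sigma_\tau}$ and $m(\tau):=|B_1\cap\{y>0\}|$. Test \eqref{planes} with $(y-\delta)^+$, which has compact support in $\Sigma_\tau$, and let $\delta\to0^+$. Since $y$ vanishes on half of $B_1$, the Hölder and Sobolev--Poincaré inequalities give
\[
\|y\|^2\leq C\int_{B_1}y^2\leq C\,m(\tau)^{1-2/p}\|y\|^2,
\]
with $C$ independent of $\tau$. So $w_\tau\leq0$ in $\Sigma_\tau$ whenever $m(\tau)$ is below a fixed positive constant. This is the case for $\tau\geq1$.

Let $\tau_0\geq0$ be the least number such that $w_\tau\leq0$ in $\Sigma_\tau$ for all $\tau\geq\tau_0$. Suppose that $\tau_0>0$. Then $B_1$ is not symmetric about $\partial\Sigma_{\tau_0}$, so $w_{\tau_0}\not\equiv0$ by \eqref{planes}. The strong maximum principle gives $w_{\tau_0}<0$ in $\Sigma_{\tau_0}$. Hence $m(\tau)\to0$ as $\tau\to\tau_0$, which contradicts the minimality of $\tau_0$. Thus $\tau_0=0$. The same holds in every direction, so $u$ is radial.

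Finally, $r^{N-1}u'$ vanishes at $0$, is strictly decreasing on $(0,1)$, and is strictly increasing on $(1,\infty)$. It cannot return to $0$, because $u$ is positive and tends to $0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Existence and symmetry follow from Lemmas~\ref{lem:spec}$(iii)$ and~\ref{lem:radial}.

\emph{Step 1. Uniqueness.}
Let $u$ and $\tilde u$ be positive solutions with $u(0)\leq\tilde u(0)$. Choose $\sigma\in(0,1]$ such that $v(r):=\sigma^a\tilde u(\sigma r)$ satisfies $v(0)=u(0)$. Then $v$ solves \eqref{main} for the ball $B_{1/\sigma}$. By uniqueness for the radial initial value problem, $v=u$ on $[0,1]$, and $\tilde u=u$ everywhere if $\sigma=1$.

Suppose that $\sigma<1$. Outside $\overline B_1$ we have $\Delta u=u^{p-1}$ and $\Delta v\leq v^{p-1}$, so $v\geq u$ there by comparison. On the other hand, $v-u$ and its derivative vanish at $r=1$, and $\Delta(v-u)=-v^{p-1}-u^{p-1}<0$ for $1<r<1/\sigma$. Hence $v<u$ on that interval, a contradiction.

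\emph{Step 2. Every solution $h\in\cH$ of $L_uh=0$ is radial.}
Fix a unit vector $e$, and let $\Sigma:=\{x\cdot e>0\}$. By Lemma~\ref{lem:radial}, the locally Lipschitz function $\omega:=-\partial_eu$ is positive in $\Sigma$. On $\partial B_1$ it equals $|u'(1)|\,x\cdot e$. Differentiating \eqref{main} in the sense of distributions gives
\[
L_u\omega=2u(1)^{p-1}(x\cdot e)\,dS,
\]
where $dS$ is the surface measure on $\partial B_1$. Testing with $\zeta^2/\omega$ and using \eqref{picone}, we obtain
\begin{equation}\label{half}
q_u(\zeta)=\int_\Sigma\omega^2\Big|\nabla\frac\zeta\omega\Big|^2+\frac{2u(1)^{p-1}}{|u'(1)|}\int_{\Sigma\cap\partial B_1}\zeta^2\,dS\qquad\text{for all }\zeta\in C_c^\infty(\Sigma).
\end{equation}
Let $k(x):=\big(h(x)-h(x-2(x\cdot e)e)\big)\chi_\Sigma(x)$. This function solves $L_uk=0$ in $\Sigma$ and is a limit in $\cH$ of functions $\zeta_j\in C_c^\infty(\Sigma)$. So $q_u(\zeta_j)\to q_u(k)=0$. By \eqref{half}, $k/\omega$ is constant in $\Sigma$ and $k$ vanishes on $\Sigma\cap\partial B_1$. Hence $k=0$. As $e$ is arbitrary, $h$ is radial.

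\emph{Step 3. Nondegeneracy.}
Let $z:=ru'+au$. By scale invariance, $L_uz=0$ for $r\neq1$. The function $z$ is locally Lipschitz, and $z\in\cH$ by \eqref{decay} and the equation. Moreover,
\[
z(0)>0,\qquad z'(1^+)-z'(1^-)=2u(1)^{p-1}\neq0 .
\]
Let $h$ be as in Step 2, and choose $c$ with $h(0)=cz(0)$. By uniqueness for the linear radial initial value problem, $y:=h-cz$ vanishes in $\overline B_1$. Testing $L_uy=0$ with $y$ outside $\overline B_1$ gives
\[
\int_{|x|>1}\big(|\nabla y|^2+(p-1)u^{p-2}y^2\big)=0 .
\]
Thus $h=cz$ in $\rn$. But $h\in C^1(\rn)$ by elliptic regularity, whereas $z'$ jumps at $r=1$. Therefore $c=0$ and $h=0$.
\end{proof}

\begin{remark}
The table summarizes what has been proved about the number of positive solutions of \eqref{main}. In its last two rows, $t_*=2(1-\varrho)\ell_1(B_1)$, $t>0$ is fixed and $d$ is large.
\begin{center}
\renewcommand{\arraystretch}{1.25}
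\begin{tabular}{|l|l|l|}
\hline
\textbf{Set} & \textbf{Exponent} & \textbf{Positive solutions}\\
\hline
Bounded, of positive measure & $2<p\leq p_0(\o)$ & exactly one, nondegenerate\\
\hline
A ball & $2<p<2^*$ & exactly one, nondegenerate\\
\hline
$\o_d$ as in Theorem~\ref{thm:sharp} & $p=2+t/d$, \ $t<t_*$ & exactly one, nondegenerate\\
\hline
$\o_d$ as in Theorem~\ref{thm:sharp} & $p=2+t/d$, \ $t>t_*$ & at least two\\
\hline
\end{tabular}
\end{center}
\end{remark}

\end{document}
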